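\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the central limit theorem for shrinking targets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(T,X,\mu)$ be a dynamical system whose transfer operator contracts exponentially in the Lipschitz or the bounded variation norm, and let $B_i$ be nested balls with $\mu(B_i)=\frac1i$. Haydn, Nicol, Vaienti and Zhang used martingale approximation to prove a self-norming central limit theorem for $\sum_{i=1}^n1_{B_i}\circ T^i$. We give a short elementary proof. Because the targets are nested, visits to them decorrelate at an exponential rate which does not deteriorate as they shrink. Every cumulant of the smoothed sum is therefore $O(\log n)$, and the theorem follows by the method of moments. One argument covers both norms, and the Sprindzuk and strong Borel--Cantelli hypotheses of the original theorem are not needed.
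\end{abstract}

\section{Introduction}

Let $T$ preserve a probability measure $\mu$ on a metric space $X$, and let $B_1\supset B_2\supset\cdots$ be balls with a common centre $p$. The number of hits up to time $n$ and its mean are
\[
S_n=\sum_{i=1}^n1_{B_i}\circ T^i,\qquad E_n=\sum_{i=1}^n\mu(B_i).
\]
For many systems $E_n\to\infty$ implies that $S_n/E_n\to1$ almost surely \cite{Philipp,CK,Kim}. This is the strong Borel--Cantelli (SBC) property. Haydn, Nicol, Vaienti and Zhang \cite[Theorem 3.1]{HNVZ} proved the accompanying central limit theorem (CLT), down to the critical case $\mu(B_i)=\frac1i$, when the transfer operator contracts Lipschitz functions of mean zero. They assume either a bound on sums of correlations, the Sprindzuk property (SP), or the SBC property together with a condition on short returns, Assumption~(C). Their proof builds a martingale on the natural extension, bounds the coboundary, and establishes a law of large numbers for the squared increments. The last step is done twice, by the Gal--Koksma theorem in the first case and by truncation in the second.

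More is known when the observables are bounded in norm, as indicators of intervals are in $BV$. Conze and Raugi \cite{CR} prove the CLT in that setting by martingales, and Dolgopyat and Hafouta \cite{DH} obtain Berry--Esseen bounds using complex transfer operators. The almost sure invariance principle for shrinking targets in \cite{HNTV} leaves out the critical case. Chen, Yang and Zhang \cite{CYZ} and Rodriguez Sponheimer \cite{RS} treat hyperbolic systems and let the norms grow, but require polynomial growth of the variance. For Lipschitz norms and $\mu(B_i)=\frac1i$ we know of no proof other than the original one.

We estimate the cumulants instead. The obstacle is that a Lipschitz approximation of $1_{B_i}$ has norm polynomial in $i$, so decay of correlations appears to take effect only after about $\log i$ steps. In the critical case this bounds the $r$th cumulant by $(\log n)^r$, whereas $o((\log n)^{r/2})$ is needed. Lemma~\ref{mix} removes the delay: a target too small for the contraction estimate lies inside a larger target to which the estimate applies, and the transfer operator is positive. After that, the only limit theorem required is the method of moments \cite{FS}.

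Nestedness and positivity are also used in \cite[Lemma 2.9]{HNVZ}, there to bound the coboundary, and our variance computation is essentially that of \cite[Lemmas 2.4 and 2.8]{HNVZ}. Estimating a cumulant by cutting at the largest gap is a classical device for weakly dependent sequences \cite{SS,DN}; for cumulants in dynamics see Bj\"orklund and Gorodnik \cite{BG}. All the estimates we use are proved below.

Section 2 contains the hypotheses and three lemmas, from which the theorem is deduced in Section 3. Section 4 specializes to bounded variation and to piecewise expanding maps, and Section 5 is a brief discussion. The Appendix, which the proof does not use, separates two definitions of the variance that occur in \cite{HNVZ}.

\section{The setup.}

Expectations and $\mathscr L^q$ norms are taken with respect to $\mu$. The transfer operator $P$ is given by $\int\phi\,\psi\circ T\,d\mu=\int P\phi\,\psi\,d\mu$. It is positive and $P1=1$. Let $(\mathcal B,\|\cdot\|)$ be a $P$-invariant algebra of real functions which contains the constants. We assume that for some $\theta\in(0,1)$, all $\phi,\psi\in\mathcal B$ and all $k\ge0$,
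\begin{gather}
\|\phi\|_\infty\le C\|\phi\|,\qquad\|\phi\psi\|\le C\|\phi\|\,\|\psi\|,\label{algebra}\\
\|P^k\phi-\mu(\phi)\|\le C\theta^k\|\phi\|.\label{contract}
\end{gather}
The Lipschitz, H\"older and $BV$ norms all satisfy \eqref{algebra}. Condition \eqref{contract} is the exponential contraction on functions of mean zero assumed in \cite{HNVZ}. It implies $\|P^k\phi\|\le C\|\phi\|$ uniformly in $k$.

We suppose that $E_n\to\infty$ and that $\mu(B_i)\le Ci^{-\gamma}$ for some $\gamma\in(0,1]$. The main example is $\mu(B_i)=\frac1i$. We also keep the standing assumption of \cite[Section 2]{HNVZ}: there are $f_i\in\mathcal B$ and $K\ge1$ with
\begin{itemize}
\item[(i)] $\|f_i-1_{B_i}\|_1\le i^{-3}$;
\item[(ii)] $\|f_i\|\le Ci^K$;
\item[(iii)] $f_1\ge f_2\ge\cdots\ge0$.
\end{itemize}
In particular the $f_i$ are uniformly bounded, and the numbers $q_i=\mu(f_i)$ are non-increasing with $q_i\le Ci^{-\gamma}$. Put
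\[
\xi_i=f_i\circ T^i,\qquad W_n=\sum_{i=1}^n\xi_i,\qquad\sigma_n^2=\Var W_n,\qquad a_n^2=\Var S_n.
\]
Since $\|f_i-1_{B_i}\|_2\le Ci^{-3/2}$ is summable,
\begin{equation}\label{close}
\|S_n-W_n\|_2=O(1),\qquad E[W_n]=E_n+O(1),\qquad\sigma_n=a_n+O(1).
\end{equation}
Constants $C$ may change from line to line. They may depend on the order $r$ below, but not on any time index.

\subsection{Decorrelation of nested targets}

\begin{lemma}\label{mix}
For each $r\ge1$ there are $C$ and $\rho\in(0,1)$ such that
\[
\left|\Cov\left(\xi_{i_1}\cdots\xi_{i_s},\,g\circ T^{i_s+k}\right)\right|\le C\rho^k\|g\|_1
\]
whenever $1\le s\le r$, $i_1\le\cdots\le i_s$, $k\ge0$ and $g$ is bounded and measurable.
\end{lemma}

\begin{proof}
Write $i=i_s$ and
\[
h=f_{i_s}P^{i_s-i_{s-1}}\big(\cdots f_{i_3}P^{i_3-i_2}(f_{i_2}P^{i_2-i_1}f_{i_1})\cdots\big),
\]
so that $h=f_i$ if $s=1$. By repeated use of the definition of $P$, the covariance equals $\int(P^kh-\mu(h))\,g\,d\mu$. The powers of $P$ are positive, fix the constants and are uniformly bounded on $\mathcal B$, so
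\[
0\le h\le Cf_i,\qquad\|h\|\le Ci^{Kr}.
\]
We claim that for every integer $m\ge1$, with $C$ independent of $m$,
\begin{equation}\label{key}
\|P^kh-\mu(h)\|_\infty\le C\left(\theta^km^{Kr}+q_m\right).
\end{equation}
If $i\le m$ this is \eqref{contract} applied to $h$. If $i>m$ then $0\le h\le Cf_m$ by (iii). Hence $0\le\mu(h)\le Cq_m$, and \eqref{contract} applied to $f_m$ gives
\[
0\le P^kh\le CP^kf_m\le C\left(q_m+\theta^km^K\right).
\]
This proves \eqref{key}. Now take $m=\lceil\theta^{-k/(2Kr)}\rceil$. As $q_m\le Cm^{-\gamma}$, the right side of \eqref{key} is at most $C\rho^k$ with $\rho=\theta^{\gamma/(2Kr)}$.
\end{proof}

\subsection{Bounds on the cumulants}

The joint cumulant of bounded random variables $Y_1,\dots,Y_r$ is the derivative $\partial_{t_1}\cdots\partial_{t_r}\log E[e^{t_1Y_1+\cdots+t_rY_r}]$ at $t=0$. Explicitly,
\begin{equation}\label{cum}
\cum(Y_1,\dots,Y_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}E\Big[\prod_{j\in J}Y_j\Big],
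\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. It is symmetric and multilinear. It vanishes if the variables split into two non-empty independent groups, since the logarithm is then a sum of two terms, neither of which involves every $t_j$. We write $\cum_r(Y)=\cum(Y,\dots,Y)$. For $r\ge2$ this is unchanged when a constant is added to $Y$.

\begin{lemma}\label{cumulants}
For each $r\ge2$ we have $|\cum_r(W_n)|\le CE_n$.
\end{lemma}

\begin{proof}
Let $i_1\le\cdots\le i_r$, and let $k=i_{s+1}-i_s$ be the largest gap between consecutive indices. With $(\xi_i')$ an independent copy of the sequence $(\xi_i)$, compare
\[
(\xi_{i_1},\dots,\xi_{i_r})\qquad\text{and}\qquad(\xi_{i_1},\dots,\xi_{i_s},\xi'_{i_{s+1}},\dots,\xi'_{i_r}).
\]
The second vector has joint cumulant zero. The moment indexed by $J$ in \eqref{cum} is the same for both vectors if $J$ lies on one side of the gap. Otherwise the two moments differ by the covariance between the product of the factors before the gap and the product of those after it. The latter product has the form $g\circ T^j$ with $j\ge i_s+k$ and $0\le g\le Cf_j\le Cf_{i_1}$. By Lemma~\ref{mix} the difference is at most $C\rho^kq_{i_1}$.

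All these moments are uniformly bounded, and \eqref{cum} is a fixed polynomial in them. Therefore
\[
|\cum(\xi_{i_1},\dots,\xi_{i_r})|\le C\rho^kq_{i_1}.
\]
At most $(k+1)^{r-1}$ non-decreasing $r$-tuples have a given first index and largest gap $k$. By multilinearity and symmetry,
\[
|\cum_r(W_n)|\le C\,r!\sum_{i=1}^nq_i\sum_{k=0}^\infty(k+1)^{r-1}\rho^k\le CE_n.\qedhere
\]
\end{proof}

\subsection{Short returns and the variance}

\begin{lemma}\label{variance}
There is $a>0$ such that
\[
\sigma_n^2=E_n+2R_n+O\Big(1+\sum_{i=1}^n\mu(B_i)^2\log i\Big),
\]
where
\[
R_n=\sum_{i=1}^n\ \sum_{1\le k\le\min(a\log i,\,n-i)}\mu(B_i\cap T^{-k}B_{i+k})\ \ge\ 0.
\]
\end{lemma}

\begin{proof}
Put $c_{i,k}=\Cov(\xi_i,\xi_{i+k})$, so that $\sigma_n^2=\sum_{i=1}^n\big(c_{i,0}+2\sum_{k=1}^{n-i}c_{i,k}\big)$. Lemma~\ref{mix} gives $|c_{i,k}|\le C\rho^k$. With $a=2/|\log\rho|$, the terms with $k>a\log i$ thus contribute $O(\sum_ii^{-2})=O(1)$. For the remaining terms, including $k=0$, condition (i) gives
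\[
c_{i,k}=\mu(B_i\cap T^{-k}B_{i+k})+O\big(\mu(B_i)^2+i^{-3}\big).
\]
Summing over $i$ and $k$ proves the lemma.
\end{proof}

The following condition from \cite{HNVZ}, which goes back to Collet \cite{Collet}, serves only to make $R_n$ small.

\medskip\noindent{\bf Assumption (C):} There are $\eta\in(0,1)$ and $\kappa>1$ such that $\mu(B_i\cap T^{-k}B_i)\le\mu(B_i)^{1+\eta}$ whenever $i$ is large and $1\le k\le\log^\kappa i$.

\section{The central limit theorem.}

\begin{thm}\label{main}
Assume \eqref{algebra} and \eqref{contract}. Let $B_i$ be nested balls about $p$ which satisfy (i)--(iii), with $\mu(B_i)\le Ci^{-\gamma}$ and $E_n\to\infty$.

\smallskip\noindent
(I) We have $\liminf_na_n^2/E_n\ge1$, and in distribution
\[
\frac1{a_n}\sum_{i=1}^n\left(1_{B_i}\circ T^i-\mu(B_i)\right)\to N(0,1).
\]

\noindent
(II) Under Assumption (C), $a_n^2\sim E_n$, so $a_n$ may be replaced by $\sqrt{E_n}$. When $\mu(B_i)=\frac1i$ it may be replaced by $\sqrt{\log n}$.

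\smallskip\noindent
(III) If Assumption (C) holds and $\mu(B_i)=\frac1i$, then $\sigma_n^2=\log n+O(1)$. Moreover $a_n^2=\log n+O(1)$ if $f_i=1_{B_i}$, or if $\mathcal B$ is the Lipschitz or a H\"older space and for some $\delta>0$
\begin{equation}\label{annulus}
\mu\{x:t<d(x,p)<t+\eps\}\le C\eps^\delta\qquad\text{for all }t,\eps>0.
\end{equation}
\end{thm}

\begin{proof}
(I) Since $\mu(B_i)\log i\to0$, the error term in Lemma~\ref{variance} is $o(E_n)$. As $R_n\ge0$, we get $\liminf_n\sigma_n^2/E_n\ge1$. The variable $Z_n=(W_n-E[W_n])/\sigma_n$ has mean $0$ and variance $1$, and by Lemma~\ref{cumulants}
\[
\cum_r(Z_n)=\sigma_n^{-r}\cum_r(W_n)=O\big(E_n^{1-r/2}\big)\to0\qquad(r\ge3).
\]
Moments are polynomials in the cumulants, so every moment of $Z_n$ tends to the corresponding moment of $N(0,1)$. By the method of moments (\cite{FS}, or \cite[Theorem 30.2]{Bill}) this implies $Z_n\to N(0,1)$ in distribution. Finally \eqref{close} shows that $a_n/\sigma_n\to1$ and that $(S_n-E_n)/\sigma_n-Z_n\to0$ in $\mathscr L^2$.

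(II) As $B_{i+k}\subset B_i$ and $a\log i\le\log^\kappa i$ for large $i$, Assumption (C) gives
\begin{equation}\label{R}
R_n\le C+a\sum_{i=1}^n\mu(B_i)^{1+\eta}\log i=o(E_n).
\end{equation}
Hence $a_n^2\sim\sigma_n^2\sim E_n$.

(III) For $\mu(B_i)=\frac1i$, the sum in \eqref{R} and the error term in Lemma~\ref{variance} are bounded. So $\sigma_n^2=\log n+O(1)$. If $f_i=1_{B_i}$ then $a_n=\sigma_n$.

Now assume \eqref{annulus}, which also forces spheres of positive radius about $p$ to be null. Let $t$ be the radius of $B_i$, let $\eps=\theta^{k/2}$ and put $u(x)=\big(1-(d(x,p)-t)^+/\eps\big)^+$. Then $\|u\|\le C/\eps$ and $\|u-1_{B_i}\|_1\le C\eps^\delta$, so by \eqref{contract}
\[
|\Cov(1_{B_i},1_{B_{i+k}}\circ T^k)|\le C\big(\theta^{k/2}+\theta^{\delta k/2}\big).
\]
With this bound in place of $|c_{i,k}|\le C\rho^k$, the proof of Lemma~\ref{variance} applies to the indicators themselves. Since \eqref{R} holds for any $a$, we get $a_n^2=\log n+O(1)$.
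\end{proof}

\begin{rmk}\label{compare}
Part (I) is \cite[Theorem 3.1(II)]{HNVZ} without the (SP) hypothesis; the factor $1/\sqrt{a_n}$ printed there should read $1/a_n$. Parts (II) and (III) give \cite[Theorem 3.1(I)]{HNVZ} without the SBC hypothesis.

In \cite{HNVZ} the symbol $a_n^2$ denotes the variance of $S_n$ in the statement of the theorem and that of $W_n$ in its proof. The estimate $\log n+O(1)$ is proved there for $W_n$. Part (III) recovers this, and also gives the estimate for $S_n$ under \eqref{annulus}, which is the condition offered in \cite[Remark 2.2]{HNVZ} for the existence of the $f_i$. The Appendix shows that for $S_n$ the $O(1)$ error can fail without some such condition. The limit laws are unaffected.
\end{rmk}

\begin{rmk}\label{sbc}
The SBC property is in fact automatic. Lemma~\ref{cumulants} with $r=2$ and \eqref{close} give $a_n^2\le CE_n$. If $n_j$ is the first $n$ with $E_n\ge j^2$, then $\sum_jE[(S_{n_j}/E_{n_j}-1)^2]<\infty$, so $S_{n_j}/E_{n_j}\to1$ almost surely. The full sequence converges because $S_n$ is non-decreasing and $E_{n_{j+1}}/E_{n_j}\to1$.
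\end{rmk}

\section{Applications to piecewise expanding maps.}

Suppose that indicators of balls are uniformly bounded in $\mathcal B$. This is so in $BV$ of an interval and in the quasi-H\"older space used by Saussol \cite{Saussol}. Then (i)--(iii) hold with $f_i=1_{B_i}$, and Theorem~\ref{main} applies at every centre $p$. For $BV$ this is \cite[Proposition 5.1]{HNVZ}.

For piecewise expanding maps in higher dimensions, \cite[Theorem 6.4]{HNVZ} identifies the variance at almost every centre. It starts from \eqref{contract} on the quasi-H\"older space, and uses a finite range hypothesis and the Hardy--Littlewood maximal inequality. We take the same starting point and, as in \cite{Collet,HNVZ}, estimate the set of points that nearly return to themselves. Thanks to Lemma~\ref{mix}, a crude count of branches is enough. Condition \eqref{expand} below is the expansion hypothesis (H3) of \cite{HNVZ}.

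\begin{prop}
Let $X\subset\R^D$ be compact and let $\mu$ have a bounded density. Assume \eqref{algebra} and \eqref{contract} on a space in which indicators of balls are uniformly bounded. Suppose there are $\lambda>1$, $\eps_1>0$ and finitely many Borel sets $X_l$, covering $X$ up to a null set, such that
\begin{equation}\label{expand}
|Tx-Ty|\ge\lambda|x-y|\qquad\text{whenever }x,y\in X_l\text{ and }|Tx-Ty|\le\eps_1.
\end{equation}
Then for $\mu$-a.e.\ $p$, the balls about $p$ with $\mu(B_i)=\frac1i$ satisfy $a_n^2=\log n+O(1)$, and $(S_n-E_n)/\sqrt{\log n}\to N(0,1)$ in distribution.
\end{prop}

\begin{proof}
By Theorem~\ref{main}(I) and Lemma~\ref{variance} it suffices to bound $R_n$. Subdivide the $X_l$ into $M\ge2$ sets in all, whose images have diameter at most $\eps_1$. Up to a null set, $X$ is then covered by $M^k$ sets on each of which $T^k$ expands distances by at least $\lambda$. If two points $x,y$ of one such set are each moved at most $2\eps$ by $T^k$, then $(\lambda-1)|x-y|\le4\eps$. Hence $\mu\{x:|T^kx-x|\le2\eps\}\le CM^k\eps^D$, and Fubini's theorem gives
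\[
\int\mu\big(B(p,\eps)\cap T^{-k}B(p,\eps)\big)\,d\mu(p)\le CM^k\eps^{2D}.
\]
Take $\eps=Li^{-1/D}$ with $L\in\mathbb N$, and sum over the pairs $i,k\ge1$ with $M^k\le\sqrt i$. The total is at most $CL^{2D}\sum_ii^{-3/2}$. So for a.e.\ $p$ the sum of the integrands is finite for every $L$. By the Lebesgue differentiation theorem, for $\mu$-a.e.\ $p$ there is an $L$ with $B_i\subset B(p,Li^{-1/D})$ for all large $i$. Thus the terms of $R_n$ with $M^k\le\sqrt i$ have a bounded sum.

If $M^k>\sqrt i$, Lemma~\ref{mix} gives
\[
\mu(B_i\cap T^{-k}B_{i+k})\le i^{-2}+C\rho^k/i\le i^{-2}+Ci^{-1-c},\qquad c=\frac{|\log\rho|}{2\log M}.
\]
For each $i$ there are at most $a\log i$ such terms in $R_n$, so their sum is bounded too.
\end{proof}

\section{Discussion.}

Parts (I) and (II) of Theorem~\ref{main} make no use of the metric, so they hold for any nested sets satisfying the hypotheses of Section 2. Part (I) also allows hits to come in clusters, as they do at a periodic centre. The proof does depend on the convergence of $P^k\phi$ in the supremum norm, which fails for invertible maps, and so it does not reach hyperbolic diffeomorphisms. We have not tracked how the constants depend on $r$, and we obtain no rate of convergence.

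\section{Appendix: the two variances.}

We give a Lipschitz example with $\mu(B_i)=\frac1i$ in which the hypotheses of Section 2, Assumption (C) and the SBC property all hold, but $a_n^2-\log n$ is unbounded. The point is that (i)--(iii) impose no regularity on any one ball.

Let $Tx=2x$ on $X=\R/\mathbb Z$, with Lebesgue measure and the usual distance $d$. Since $P$ halves Lipschitz constants, \eqref{contract} holds. Let $p=\frac12$ and $B_1=X$, and for $i\ge3$ let $B_i$ be the open arc of length $\frac1i$ centred at $p$. Let $B_2\supset B_3$ be any open set of measure $\frac12$. Conditions (i)--(iii) hold with $f_1=1$, $f_i=(1-i^3d(\cdot,B_i))^+$ for $i\ge3$, and $f_2=\max(f_3,u)$, where $u:X\to[0,1]$ is Lipschitz and close to $1_{B_2}$ in $\mathscr L^1$. For $k\ge1$ and $i\ge3$, the set $B_i\cap T^{-k}B_i$ is empty if $2^k<i$, and otherwise has measure at most $2/i^2$. So Assumption (C) holds, and the SBC property follows from Remark~\ref{sbc}.

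Put $Y_n=\sum_{i=3}^n(1_{B_i}\circ T^{i-2}-\frac1i)$. Then
\begin{equation}\label{cross}
a_n^2=\tfrac14+\|Y_n\|_2^2+2\int_{B_2}Y_n\,d\mu.
\end{equation}
The $i$th summand of $Y_n$ has mean zero and period $2^{2-i}$, so $|\int_IY_n\,d\mu|\le1$ for every arc $I$. Theorem~\ref{main}, applied with $B_2$ an arc centred at $p$, now shows that $\|Y_n\|_2^2=\log n+O(1)$ and $Y_n/\sqrt{\log n}\to N(0,1)$. Since $Y_n$ has period $\frac12$, the set
\[
G_n=\{x\in(-\tfrac14,\tfrac14):Y_n(x)>\sqrt{\log n}\}
\]
has measure greater than $\frac1{16}$ for large $n$. It is a finite union of arcs.

We choose $1=n_0<n_1<\cdots$ and disjoint finite unions of open arcs $U_1,U_2,\dots$ inductively. Let $\delta_m=2^{-m-4}/n_{m-1}$, and let $A_m$ be the total number of arcs in $U_1,\dots,U_{m-1}$. Take $n_m$ so large that $\mu(G_{n_m})>\frac1{16}$ and $\delta_m\sqrt{\log n_m}\ge m+A_m$. Then take $U_m\subset G_{n_m}$ of measure $\delta_m$, disjoint from the earlier sets; there is room because $\sum_l\delta_l\le\frac1{16}$. As $|Y_n|\le n$, the set $U=\bigcup_mU_m$ satisfies
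\[
\int_UY_{n_m}\,d\mu\ge-A_m+\delta_m\sqrt{\log n_m}-n_m\sum_{l>m}\delta_l\ge m-1.
\]
Let $B_2$ be the disjoint union of $U$ and the open arc of length $\frac12-\mu(U)$ centred at $p$. By \eqref{cross}, $a_{n_m}^2-\log n_m\to\infty$.

It remains to make $B_2$ a ball. The function $v(x)=\min\{d(x,X\setminus B_2),\frac1{20}\}$ equals $\frac1{20}$ when $d(x,p)\le\frac16$. The metric
\[
d'(x,y)=\min\{d(x,y),\tfrac16\}+|v(x)-v(y)|
\]
satisfies $d/3\le d'\le2d$, so it defines an equivalent Lipschitz norm. Its open balls about $p$ of radius at most $\frac16$ are the usual arcs, and its open ball about $p$ of radius $\frac16+\frac1{20}$ is $B_2$.

\end{document}
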